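\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\wt}{\widetilde}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Perfect commuting graphs of quasisimple groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Britnell and Gill, of the finite quasisimple groups with perfect commuting graph. The proof uses no computer calculation and does not need the Strong Perfect Graph Theorem.
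\end{abstract}

\maketitle

\section{Introduction}

A finite graph is \emph{perfect} if each of its induced subgraphs has chromatic number equal to its clique number. An \emph{odd hole} is an induced cycle of odd length at least $5$. An odd hole needs three colours and contains no triangle, so a perfect graph has none.

For a finite group $G$, the \emph{commuting graph} $\Gamma(G)$ has vertex set $G\setminus Z(G)$, and distinct vertices are adjacent when they commute. The purpose of this paper is to give a simpler proof of the following theorem \cite[Theorem~1]{BG}.

\begin{thm}[Britnell and Gill]\label{t: main}
The commuting graph of a finite quasisimple group $G$ is perfect precisely when $G$ is one of the following, up to isomorphism:
\begin{itemize}
\item[] $\SL_2(q)$, where $q\ge 4$;
\item[] $\PSL_3(2)$;
\item[] $Z.\PSL_3(4)$, where $Z$ is $1$, $2$, $3$, $2\times2$, $6$, $6\times 2$, $4\times 4$ or $12\times 4$;
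\item[] $\Alt_6$, $3.\Alt_6$, $6.\Alt_6$, $6.\Alt_7$;
\item[] $\Sz(2^{2a+1})$, where $a\ge1$;
\item[] $2.\Sz(8)$, $(2\times2).\Sz(8)$.
\end{itemize}
For every other finite quasisimple group, $\Gamma(G)$ has an odd hole.
\end{thm}

\subsection{Relation to the literature}

The only earlier proof that we know is the original one. The later papers \cite{ACMM} and \cite{HMP}, on related questions, quote the theorem from \cite{BG}. That proof obtains perfection from the Strong Perfect Graph Theorem \cite{spgt}. It uses computation for $6.\Alt_7$, for $\PSL_2(13)$ and $\PSL_2(17)$, and for the covers of $\PSL_3(4)$ and of $\Sz(8)$. It also examines the exceptional covers of the larger simple groups separately.

We assume no result from \cite{BG}, but we take several ideas from it. These include the plan of discarding elements with abelian centralizer and of finding holes inside subgroups, the two holes in $\Alt_7$, and the use of transvections and dilatations, with the five symplectic vectors of Lemma~\ref{l: pentagon}. The description of commuting involutions in $\PSL_3(4)$, and the division of its covers into three types by a commutator form, are also from \cite{BG}. So are the absence of $4$-cycles among the involutions of $\PSL_2(q)$, and the observation that for $q=13$ and $17$ an orbit of a cyclic subgroup is a hole. The estimate in Lemma~\ref{l: arithmetic} is Jacobsthal's second moment argument \cite{jacobsthal}. Commutation of lifts to central extensions is studied in general by Cameron and Kuzma \cite{CK}.

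\subsection{Structure and methods}

After some preliminaries in \S\ref{s: background}, the theorem is proved in \S\ref{s: proof}. There are four simplifications.
\begin{enumerate}
\item Each perfect graph that occurs is reduced, by deleting vertices whose neighbours form a clique, to the line graph of a bipartite multigraph. K\"onig's edge-colouring theorem then suffices.
\item One commutator identity and the transfer map determine the commutator form in all covers of $\PSL_3(4)$ at once. The same calculation settles the covers of $\Mat_{22}$.
\item One construction gives an odd hole in $\PSL_2(q)$ for every odd $q\ge 11$, with no exceptional values. It also settles the groups ${}^2G_2(q)$.
\item We work with the property that \emph{every} cover of a simple group has an odd hole. This property passes to larger simple groups whatever their Schur multipliers may be, and one lemma supplies the classical groups needed to start the process.
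\end{enumerate}
Like the original, our proof depends on the classification of finite simple groups, and on standard information about multipliers and subgroups. All groups and graphs are finite, simple groups are non-abelian, and groups are named as in \cite{atlas}.

\section{Background}\label{s: background}

\subsection{Graphs}

A vertex is \emph{simplicial} if its neighbours form a clique.

\begin{lem}\label{l: graphs}
\begin{enumerate}
\item If deleting a simplicial vertex from a graph leaves a perfect graph, then the original graph is perfect.
\item Suppose that each vertex of a graph has a first label and a second label, and that distinct vertices are adjacent exactly when their first labels or their second labels agree. Then the graph is perfect. In particular, a disjoint union of cliques is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In an induced subgraph with clique number $k$, a simplicial vertex has fewer than $k$ neighbours. So a $k$-colouring of the other vertices extends to it.

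(ii) The hypothesis passes to induced subgraphs. View each vertex as an edge joining its two labels in a bipartite multigraph, of maximum degree $d$ say. Our graph has a clique of size $d$. It is $d$-colourable by K\"onig's theorem \cite{konig}, which says that a bipartite multigraph of maximum degree $d$ has a proper edge-colouring with $d$ colours.
\end{proof}

An element with abelian centralizer is a simplicial vertex of $\Gamma(G)$. If $H\le G$, then $\Gamma(H)$ is an induced subgraph of $\Gamma(G)$. We use these two remarks freely.

\subsection{Quasisimple groups}\label{s: covers}

A \emph{cover} of a simple group $S$ is a group $G=G'$ with $G/Z(G)\cong S$. The quasisimple groups are the covers of the simple groups. Each cover of $S$ is a central quotient of the universal cover, whose centre is the Schur multiplier of $S$. We need only the following multipliers; see \cite{atlas} and \cite[Theorem~5.1.4]{kl}.
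\begin{itemize}
\item The universal covers of $\PSL_2(q)$ ($q\ge5$, $q\ne9$), $\PSL_3(q)$ ($q\ne2,4$), $\PSU_3(q)$ ($q>2$) and $\PSp_4(q)$ ($q>2$) are $\SL_2(q)$, $\SL_3(q)$, $\SU_3(q)$ and $\Sp_4(q)$.
\item The multiplier of $\Alt_n$ has order $6$ for $n=6,7$, and order $2$ for $n\ge8$.
\item The multipliers of $\PSL_3(4)$, $\Sz(8)$, $\Mat_{22}$ and $\mathrm{J}_3$ are $C_{12}\times C_4$, $C_2\times C_2$, $C_{12}$ and $C_3$. Those of $\Sz(q)$ ($q>8$), ${}^2G_2(q)$ ($q\ge27$), $\Mat_{11}$ and $\mathrm{J}_1$ are trivial.
\end{itemize}

From now on $G$ is a cover of $S$, with centre $Z$, and $Z_p$ is the Sylow $p$-subgroup of $Z$. We write $\bar x$ for the image in $S$ of $x\in G$, and $\wt H$ for the preimage in $G$ of $H\le S$. If $x,y\in S$ commute, let $\beta(x,y)\in Z$ be the commutator of a lift of $x$ and a lift of $y$. This does not depend on the lifts, and is invariant under conjugation. On each abelian subgroup of $S$, the map $\beta$ is alternating and bimultiplicative.

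We call $S$ \emph{excluded} if the commuting graph of every cover of $S$ has an odd hole.

\subsection{Basic lemmas}

\begin{lem}\label{l: basic}
\begin{enumerate}
\item An odd hole in $\Gamma(S)$ lifts to one in $\Gamma(G)$ if $\beta$ is trivial on its edges. This holds if its vertices have orders prime to $|Z|$.
\item Let $x\in G$, and suppose that $\Cent_S(\bar x)=\langle\bar x\rangle A$, where $A\le S$ and $\wt A$ is abelian. Then $\Cent_G(x)$ is abelian. This applies whenever $\Cent_S(\bar x)/\langle\bar x\rangle$ is cyclic.
\item If $H\le S$ has index prime to $p$, then $Z_p\le\wt H'$.
\item If $H\le S$ is quasisimple, then $\wt H=\wt H'Z$, and $\wt H'$ is a cover of $H/Z(H)$. Hence a simple group containing a cover of an excluded group is excluded.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Non-commuting elements have non-commuting lifts, and the order of $\beta(x,y)$ divides both $|Z|$ and the order of $x$.

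(ii) We have $\Cent_G(x)\le\langle x\rangle\wt A$, so $\Cent_G(x)=\langle x\rangle\Cent_{\wt A}(x)$, which is abelian. For the last statement take $A$ to be cyclic.

(iii) The transfer $G\to\wt H/\wt H'$ is trivial, since $G=G'$. It maps $z\in Z$ to the coset of $z^{|S:H|}$.

(iv) Put $K=\wt H'$. Then $K$ maps onto $H$, so $\wt H=KZ$ and $K=K'$. If $k\in K$ maps into $Z(H)$, then $y\mapsto[k,y]$ is a homomorphism $K\to Z$, and is therefore trivial. Thus $K/Z(K)\cong H/Z(H)$.
\end{proof}

\section{Commuting graphs of quasisimple groups}\label{s: proof}

\subsection{Alternating groups}

\begin{prop}\label{p: alternating}
The graphs $\Gamma(6.\Alt_6)$ and $\Gamma(6.\Alt_7)$ are perfect. Every cover of $\Alt_n$ with $n\ge7$, other than $6.\Alt_7$, has an odd hole.
\end{prop}

\begin{proof}
The involutions
\begin{equation}\label{e: A7}
(1\,2)(6\,7),\quad(3\,4)(6\,7),\quad(1\,5)(6\,7),\quad(2\,3)(6\,7),\quad(4\,5)(6\,7)
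\end{equation}
form an odd hole, and so do the seven $3$-cycles $(i,i+1,i+2)$, with entries read modulo $7$. By Lemma~\ref{l: basic}(i), one of these holes lifts unless $6$ divides $|Z|$.

Now let $G=6.\Alt_7$. Since $\Alt_6$ has index $7$ in $\Alt_7$, Lemma~\ref{l: basic}(iii) and (iv) show that its preimage is $6.\Alt_6$. So it is enough to prove that $\Gamma(G)$ is perfect. The Sylow $2$-subgroups of $G$ are isomorphic to those of $2.\Alt_6\cong\SL_2(9)$, and are generalized quaternion. Hence distinct commuting involutions of $\Alt_7$ have non-commuting lifts. Two disjoint $3$-cycles generate a Sylow $3$-subgroup of $\Alt_7$, so they too have non-commuting lifts, by Lemma~\ref{l: basic}(iii).

The elements of $\Alt_7$ with cycle types $3^2$, $4\cdot2$, $5$, $3\cdot2^2$ and $7$ have centralizers of orders $9$, $4$, $5$, $12$ and $7$. Their lifts are simplicial by Lemma~\ref{l: basic}(ii), and we delete them. The remaining vertices lie over involutions and $3$-cycles. The remaining neighbours of a lift of $(1\,2)(3\,4)$ lie in the preimage of $\langle(1\,2)(3\,4)(5\,6\,7)\rangle$, which is abelian. So the lifts of involutions are now simplicial, and we delete them too. What is left is a disjoint union of cliques, one for each subgroup generated by a $3$-cycle. Lemma~\ref{l: graphs} completes the proof.
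\end{proof}

\subsection{Linear groups of dimension 2}

The centralizer of a non-scalar $2\times2$ matrix consists of polynomials in that matrix. So every vertex of $\Gamma(\SL_2(q))$ is simplicial, and this graph is perfect.

To treat $\PSL_2(q)$ for odd $q$, let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$, and put $\epsilon=\eta(-1)$.

\begin{lem}\label{l: arithmetic}
If $q\ge11$ is odd, then there are $y,z\in\F_q$ with $y^2+z^2=2$, $y\ne\pm1$ and $\eta(4-y^2)\ne1$.
\end{lem}

\begin{proof}
All sums are over $\F_q$. Recall that $\sum_x\eta((x-a)(x-b))$ is $-1$ if $a\ne b$, and $q-1$ if $a=b$. Put $J(k)=\sum_u\eta(u^3-ku)$. Then
\[
\sum_kJ(k)^2=\sum_{u,v}\eta(uv)\sum_k\eta\big((k-u^2)(k-v^2)\big)=q(q-1)(1+\epsilon).
\]
Since $J(km^2)=\eta(m)J(k)$ for $m\ne0$, the value of $J(k)^2$ is the same for all $(q-1)/2$ non-zero squares $k$. Hence $|J(4)|\le2\sqrt q$. Expanding the product below, and putting $x=u+2$ in the cubic term, we get
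\[
\sum_x\big(1+\eta(x)\big)\big(1+\eta(2-x)\big)\big(1-\eta(4-x)\big)=q+1-J(4)\ge(\sqrt q-1)^2.
\]
The term with $x=1$ is $4(1-\eta(3))$. It vanishes for $q=11$ and $13$, and for $q\ge17$ it is at most $8<(\sqrt q-1)^2$. So the term for some $x\ne1$ is non-zero, and we may write $x=y^2$ and $2-x=z^2$.
\end{proof}

\begin{prop}\label{p: psl2}
If $q\ge11$ is odd, then $\Gamma(\PSL_2(q))$ has an odd hole consisting of involutions.
\end{prop}

\begin{proof}
The involutions of $\PSL_2(q)$ are the images of the matrices of trace $0$ in $\SL_2(q)$. Two distinct involutions commute exactly when their lifts are orthogonal for the form $\operatorname{tr}(XY)$. This form is non-degenerate on the $3$-dimensional space of matrices of trace $0$. So two distinct involutions have at most one involution as a common neighbour.

Take $y,z$ from Lemma~\ref{l: arithmetic}. Every element of $\F_q$ is a sum of two squares, so we may choose $u,v$ with $u^2+v^2=-2$. The matrices
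\[
t=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
g=\frac12\begin{pmatrix}y+u&v+z\\v-z&y-u\end{pmatrix}
\]
lie in $\SL_2(q)$, and $t^{-1}g^{-1}tg=g^{\mathsf T}g$ has trace $(y^2+z^2+u^2+v^2)/2=0$. Thus $\bar t$ and $\bar t^{\,\bar g}$ are distinct commuting involutions. In particular $g$ is not scalar.

Let $n$ be the order of $\bar g$, and note that $g$ has trace $y$. If $y=\pm2$, then $n$ is the characteristic of $\F_q$. Otherwise $\eta(y^2-4)=-\epsilon$, so the eigenvalues of $g$ are distinct and have order dividing $q+\epsilon$, and $n$ divides the odd number $(q+\epsilon)/2$. Also $n\ne3$, since $y\ne\pm1$. So in both cases $n$ is odd, at least $5$, and prime to $q-\epsilon$, which is the order of the centralizer of $\bar t$.

The conjugates $t_i$ of $\bar t$ by $\bar g^i$, for $i\in\mathbb{Z}/n\mathbb{Z}$, are therefore distinct, and $t_i$ is adjacent to $t_{i+1}$. If $t_0$ were adjacent to $t_k$ with $k\ne\pm1$, then $t_1$ and $t_k$ would have the two common neighbours $t_0$ and $t_{k+1}$. So the $t_i$ form an odd hole.
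\end{proof}

\subsection{Classical groups of dimensions 3 and 4}

\begin{lem}\label{l: pentagon}
Let $V$ be a non-degenerate symplectic space of dimension $4$, or a space of dimension $3$ with the standard symmetric or Hermitian form. Then $V$ contains five pairwise independent vectors on which the orthogonality relation is a $5$-cycle.
\end{lem}

\begin{proof}
In the first case take $e_1$, $e_2$, $f_1$, $f_1+f_2$, $e_1-e_2+f_2$, where $e_1,f_1,e_2,f_2$ is a hyperbolic basis. In the second take $(1,0,0)$, $(0,1,0)$, $(1,0,1)$, $(1,1,-1)$, $(0,1,1)$. Cyclically consecutive vectors have product $0$, and the other pairs have product $\pm1$.
\end{proof}

\begin{prop}\label{p: classical}
The groups $\PSp_4(q)$ and $\PSU_3(q)$ with $q>2$, and $\PSL_3(q)$ with $q\ne2,4$, are excluded.
\end{prop}

\begin{proof}
Let $M$ be the universal cover $\Sp_4(q)$, $\SU_3(q)$ or $\SL_3(q)$, and let $V$ be its natural module. In the linear case give $V$ the standard symmetric form. For $0\ne v\in V$ consider a map
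\[
r_v:x\mapsto x+c_v(x,v)v,\qquad c_v\ne0.
\]
We can choose $c_v$ so that a scalar multiple of $r_v$ lies in $M$. If $(v,v)=0$, then $r_v\in M$, provided that $c_v+c_v^q=0$ in the unitary case. If $(v,v)\ne0$, choose a scalar $\mu$ with $\mu^3\ne1$, where $\mu^{q-1}=1$ in the linear case and $\mu^{q+1}=1$ in the unitary case. The conditions on $q$ allow this. Now choose $c_v$ so that $r_v(v)=\mu^{-3}v$, and then $\mu r_v\in M$.

For independent $v$ and $w$, the formula
\[
(r_vr_w-r_wr_v)(x)=c_vc_w\big((x,w)(w,v)v-(x,v)(v,w)w\big)
\]
shows that $r_v$ and $r_w$ commute exactly when $(v,w)=0$. Both fix the non-zero space $\langle v,w\rangle^\perp$ pointwise, so they commute modulo scalars only if they commute. Hence Lemma~\ref{l: pentagon} gives an odd hole in every central quotient of $M$.
\end{proof}

\subsection{The covers of $\PSL_3(4)$}

\begin{prop}\label{p: l34}
Let $G$ be a cover of $S=\PSL_3(4)$.
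\begin{enumerate}
\item If $Z_2$ has exponent at most $2$, then commuting involutions of $S$ have commuting lifts, and $\Gamma(G)$ is perfect.
\item If $Z_2\cong C_4$ or $C_4\times C_2$, then $\Gamma(G)$ has an odd hole.
\item If $Z_2\cong C_4\times C_4$, then $\Gamma(G)$ is perfect.
\end{enumerate}
\end{prop}

\begin{proof}
Elements of $S$ have orders $1,2,3,4,5$ or $7$. Those of orders $3$, $5$ and $7$ have centralizers of orders $9$, $5$ and $7$. An element of order $4$ is the image of a Jordan block $1+N$, and its centralizer is the image of $\{1+aN+bN^2: a,b\in\F_4\}$. This group is generated by $1+N$ and $1+\omega N$, where $\omega\in\F_4\setminus\F_2$. By Lemmas~\ref{l: basic}(ii) and \ref{l: graphs}(i), we need only consider the subgraph $\Delta$ of $\Gamma(G)$ induced on the lifts of involutions.

We identify the involutions of $S$ with the transvections $t$ of $\SL_3(4)$. Each has a \emph{centre} $\operatorname{im}(t-1)$ and an \emph{axis} $\ker(t-1)$. By direct multiplication, two of them commute exactly when they share a centre or an axis. In that case they lie in a common conjugate of one of the groups
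\[
A=\{1+sE_{12}+uE_{13}:s,u\in\F_4\},\qquad B=\{1+uE_{13}+sE_{23}:s,u\in\F_4\},
\]
where the $E_{ij}$ are matrix units. Both are normal in the Sylow $2$-subgroup $P=AB$. Each is a copy of $\F_4^2$ on which a subgroup $\SL_2(4)$ of its normalizer acts naturally.

Let $e_1,e_2$ be the standard basis of $A=\F_4^2$, and define a homomorphism $\lambda_A:(\F_4,+)\to Z$ by $\lambda_A(d)=\beta(e_1,de_2)$. Then
\begin{equation}\label{e: form}
\beta(v,w)=\lambda_A(\det(v,w))\qquad(v,w\in A).
\end{equation}
For independent $v,w$ this holds because $\SL_2(4)$ is transitive on the bases of a given determinant. It follows for dependent $v,w$ with $v\neq0$, on writing $\beta(v,w)=\beta(v,w+x)\beta(v,x)^{-1}$ with $x$ independent of $v$. In particular $\wt A'$ is the image of $\lambda_A$. The same holds for $B$, with a homomorphism $\lambda_B$.

We claim that
\begin{equation}\label{e: claim}
\wt A'=\wt B'=\{z^2:z\in Z_2\}.
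\end{equation}
This statement passes to central quotients, so in proving it we may assume that $G$ is the universal cover. Let $a\in\wt A$, $b\in\wt B$ and $c=[a,b]\in\wt A\cap\wt B$. As $a^2$ and $b^2$ are central, we have $1=[a^2,b]=c^ac$ and $1=[a,b^2]=cc^b$. Therefore
\begin{equation}\label{e: identity}
[c,a]=c^{-2}=[c,b].
\end{equation}
Take $a$ over $1+sE_{12}$ and $b$ over $1+E_{23}$. Then $c$ lies over $1+sE_{13}$, and \eqref{e: identity} reads $\lambda_A(s^2)=\lambda_B(s)$. So $\wt A'$ and $\wt B'$ are the same group $D$, of order at most $4$.

The group $\wt P'$ is generated by $D$ and the commutators $c=[a,b]$. These lie in $\wt A$, which is abelian modulo $D$, and their squares lie in $D$ by \eqref{e: identity}. So $D$ contains the square of every element of $\wt P'$. But $Z_2\le\wt P'$ by Lemma~\ref{l: basic}(iii), and $Z_2\cong C_4\times C_4$ has four squares. This proves \eqref{e: claim}.

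Return to an arbitrary cover. By \eqref{e: claim}, the images of $\lambda_A$ and $\lambda_B$ have order $1$, $2$ or $4$ in cases (i), (ii) and (iii) respectively.

In case (i), $\beta$ is trivial on $A$ and $B$. So two vertices of $\Delta$ are adjacent exactly when their images share a centre or an axis, and Lemma~\ref{l: graphs}(ii) applies.

In case (ii), \eqref{e: form} shows that $\beta$ is a non-degenerate alternating form on $A\cong\F_2^4$. The vectors of Lemma~\ref{l: pentagon} lift to an odd hole.

In case (iii), $\lambda_A$ and $\lambda_B$ are injective. By \eqref{e: form}, two vertices of $\Delta$ are adjacent exactly when their images share both centre and axis. So $\Delta$ is a disjoint union of cliques.
\end{proof}

\subsection{Suzuki groups}

\begin{prop}\label{p: suzuki}
Every cover of $S=\Sz(2^{2a+1})$, $a\ge1$, has perfect commuting graph.
\end{prop}

\begin{proof}
We use these facts from \cite{suzuki}. A Sylow $2$-subgroup $Q$ of $S$ has elementary abelian centre $A$ of order $2^{2a+1}$. The involutions of $Q$ lie in $A$, have centralizer $Q$, and are permuted transitively by $N_S(Q)$. If $x\in Q\setminus A$, then $\Cent_S(x)=\langle x\rangle A$. An element not conjugate into $Q$ has cyclic centralizer.

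For any linear character $\theta$ of $Z$, the map $\theta\circ\beta$ is an alternating form on the $\F_2$-space $A$. Its radical is non-zero, since $A$ has odd dimension, and is invariant under $N_S(Q)$. So the radical is $A$, and we conclude that $\wt A$ is abelian. By Lemma~\ref{l: basic}(ii), every vertex of $\Gamma(G)$ not lying over an involution is simplicial. The other vertices form a disjoint union of cliques, namely the conjugates of $\wt A\setminus Z$. Now apply Lemma~\ref{l: graphs}.
\end{proof}

\subsection{The remaining groups of Lie type}

\begin{prop}\label{p: lie}
A simple group of Lie type is excluded unless it is isomorphic to $\PSL_3(4)$, to some $\PSL_2(q)$, or to some $\Sz(q)$.
\end{prop}

\begin{proof}
The group ${}^2G_2(q)$, $q\ge27$, has trivial multiplier and contains $\PSL_2(q)$, so Proposition~\ref{p: psl2} applies. For the others we start from $\Alt_8$ and the groups of Proposition~\ref{p: classical}, recalling that $\PSL_3(2)\cong\PSL_2(7)$, and we apply Lemma~\ref{l: basic}(iv) repeatedly. The inclusions below are standard \cite{atlas,kl,wilson}.

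For $q>2$, the groups $\PSL_4(q)$, $\PSU_4(q)$ and $\PSp_{2m}(q)$ with $m\ge3$ contain a cover of $\PSp_4(q)$. For $q=2$ we have $\PSL_4(2)\cong\Alt_8$, $\PSU_4(2)\cong\PSp_4(3)$ and $\Sp_{2m}(2)\ge\Omega_6^+(2)\cong\Alt_8$. The linear and unitary groups of dimension at least $5$, and the orthogonal groups of dimension at least $7$, contain an image of $\SL_4(q)$, $\SU_4(q)$ or $\Omega_6^+(q)$. This image is a cover of $\PSL_4(q)$ or $\PSU_4(q)$.

Levi subgroups provide a cover of $\PSL_4(q)$ in $E_6(q)$, $E_7(q)$ and $E_8(q)$, of $\PSU_4(q)$ in ${}^2E_6(q)$, and of $\PSp_6(q)$ in $F_4(q)$. Finally,
\[
{}^3D_4(q)>G_2(q)>\SU_3(q),\qquad G_2(2)'\cong\PSU_3(3),\qquad{}^2F_4(q)'\ge{}^2F_4(2)'>\PSL_3(3).\qedhere
\]
\end{proof}

\subsection{Sporadic groups}

\begin{prop}\label{p: sporadic}
Every sporadic simple group is excluded.
\end{prop}

\begin{proof}
All subgroups used here can be read from \cite{atlas}. The groups $\Mat_{11}$, $\mathrm{J}_1$ and $\mathrm{J}_3$ have multipliers of odd order, and contain $\PSL_2(11)$, $\PSL_2(11)$ and $\PSL_2(19)$ respectively. They are excluded by Proposition~\ref{p: psl2} and Lemma~\ref{l: basic}(i).

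Let $G$ be a cover of $\Mat_{22}$, and let $L\cong\PSL_3(4)$ be a point stabilizer in the action of degree $22$. Then $\wt L'$ is a cover of $L$ whose centre lies in the cyclic group $Z$. By Proposition~\ref{p: l34}, either $\Gamma(\wt L')$ has an odd hole and we are done, or $\beta$ is trivial on commuting involutions of $L$. Assume the latter. There is a subgroup $\Alt_7$ of $\Mat_{22}$ with an orbit of length $7$. Two commuting involutions of this subgroup generate a $2$-group, which fixes a point of that orbit and so is conjugate into $L$. Hence the hole \eqref{e: A7} lifts to $G$.

The other twenty-two groups are excluded by Lemma~\ref{l: basic}(iv) and the following inclusions, read row by row.
\[
\begin{array}{ll}
\Mat_{11}<\Mat_{12},\ \Mat_{23},\ \mathrm{HS},\ \mathrm{McL},\ \mathrm{O'N};\quad&\Mat_{12}<\mathrm{Suz},\ \mathrm{Fi}_{22},\ \mathrm{HN};\\
\Mat_{23}<\Mat_{24},\ \mathrm{Co}_2,\ \mathrm{Co}_3;&\Mat_{24}<\mathrm{Co}_1,\ \mathrm{J}_4;\\
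2.\mathrm{Fi}_{22}<\mathrm{Fi}_{23}<\mathrm{Fi}_{24}',\ \mathrm{B};&2.\mathrm{B}<\mathrm{M};\\
\PSU_3(3)<\mathrm{J}_2;\quad\Sp_4(4)<\mathrm{He};\quad\Alt_8<\mathrm{Ru};\quad&G_2(5)<\mathrm{Ly};\quad{}^3D_4(2)<\mathrm{Th}.
\end{array}
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t: main}}

By the classification of finite simple groups, $S=G/Z(G)$ is alternating, of Lie type, or sporadic. Propositions~\ref{p: alternating}, \ref{p: lie} and \ref{p: sporadic} show that $\Gamma(G)$ has an odd hole unless $G\cong6.\Alt_7$ or $S$ is $\PSL_3(4)$, $\Sz(q)$ or $\PSL_2(q)$. Here we use $\Alt_5\cong\PSL_2(4)\cong\PSL_2(5)$ and $\Alt_6\cong\PSL_2(9)$. Propositions~\ref{p: alternating}, \ref{p: l34} and \ref{p: suzuki}, with the multipliers in \S\ref{s: covers}, give the stated result in the first three of these cases.

Suppose that $S=\PSL_2(q)$. Then $G$ is $\SL_2(q)$ for some $q\ge4$, or $\PSL_2(q)$ for some odd $q\ge7$, or $3.\Alt_6$, or $6.\Alt_6$. We have seen that $\SL_2(q)$ and $6.\Alt_6$ have perfect commuting graphs, and that $\PSL_2(q)$ has an odd hole for odd $q\ge11$. There remain $\PSL_2(7)\cong\PSL_3(2)$, $\Alt_6$ and $3.\Alt_6$. The first two are subgroups of $\PSL_3(4)$. Since $\Alt_6$ has index $56$ in $\PSL_3(4)$, its preimage in $3.\PSL_3(4)$ is $3.\Alt_6$, by Lemma~\ref{l: basic}(iii) and (iv). So all three have perfect commuting graphs, by Proposition~\ref{p: l34}(i). \qed

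\begin{thebibliography}{99}

\bibitem{ACMM} V. Arvind, P. J. Cameron, X. Ma and N. V. Maslova, \emph{Aspects of the commuting graph}, arXiv:2305.07301.

\bibitem{BG} J. R. Britnell and N. Gill, \emph{Perfect commuting graphs}, J. Group Theory \textbf{20} (2017), 71--102; arXiv:1309.2237.

\bibitem{CK} P. J. Cameron and B. Kuzma, \emph{Between the enhanced power graph and the commuting graph}, J. Graph Theory \textbf{102} (2023), 295--303.

\bibitem{spgt} M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, \emph{The strong perfect graph theorem}, Ann. of Math. (2) \textbf{164} (2006), 51--229.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{HMP} S. Hatui, S. Mukherjee and K. L. Patra, \emph{On the deep commuting graph of a finite group}, arXiv:2511.13303.

\bibitem{jacobsthal} E. Jacobsthal, \emph{\"Uber die Darstellung der Primzahlen der Form $4n+1$ als Summe zweier Quadrate}, J. Reine Angew. Math. \textbf{132} (1907), 238--245.

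\bibitem{kl} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

\bibitem{konig} D. K\"onig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

\bibitem{suzuki} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. (2) \textbf{75} (1962), 105--145.

\bibitem{wilson} R. A. Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics 251, Springer, 2009.

\end{thebibliography}

\end{document}
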